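\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\eZ}{\bm{\epsilon}_Z}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{An elementary proof of the limit law for quadratic Gauss paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dell and Mili\'cevi\'c proved that the polygonal paths traced by quadratic Gauss sums converge in law to a random Fourier series with multiplicative coefficients. We give a short proof from P\'olya's Fourier expansion and two moment estimates. The only bound for character sums that enters these estimates is the trivial one given by periodicity. We also reprove their classification of the limiting shapes, using Weyl's equidistribution theorem in place of linear forms in logarithms.
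\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Gauss paths}
Joining the successive partial sums of an exponential sum gives a plane curve that records how its terms cancel. Kowalski and Sawin~\cite{KS} showed that for Kloosterman sums these curves have a limiting distribution. Hussain~\cite{Hus} and Hussain--Lamzouri~\cite{HL} did the same for character sums. Dell and Mili\'cevi\'c~\cite{DM} treated the quadratic Gauss sums, whose normalized partial sums are
\[ g_j=\frac1{\sqrt c}\sum_{1\leq m\leq j}\chi_c(m)e(m/c),\qquad \chi_c(m)=\Big(\frac mc\Big),\quad e(x)=e^{2\pi ix}. \]

Their proof of the limit law has three parts. They construct the limit by summing over smooth numbers, compute all joint moments of the paths, and prove tightness. Along the way they use Heath-Brown's quadratic large sieve and a Burgess-type bound for mixed character sums. We replace all three parts by one estimate: a dyadic block of the Fourier series has small expected supremum.

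\subsection{Limiting distribution}
For large $Q$, let $\cd_Q$ be the set of square-free $c\equiv1\bmod 4$ in $[Q,2Q]$. The \emph{Gauss path} $G(\cdot;c):[0,1]\to\C$ takes the value $g_j$ at $j/(c-1)$ for $0\leq j\leq c-1$ and is linear in between. Choosing $c$ uniformly from $\cd_Q$ gives a random element $G_Q$ of $C^0([0,1],\C)$, which carries the supremum norm.

The limit is built from the model of Granville and Soundararajan~\cite{GS}. Let $(X_p)$ be independent random variables indexed by the primes, with
\begin{equation}\label{model}
\PP(X_2=\pm1)=\frac12,\qquad \PP(X_p=0)=\frac1{p+1},\quad \PP(X_p=\pm1)=\frac p{2(p+1)}\quad(p>2).
\end{equation}
Extend them to a completely multiplicative function $X:n\mapsto X_n$, with $X_{-n}=X_n$. The main result is the following.

\begin{thm}[{\cite[Theorem 1.1]{DM}}]\label{thm1}\leavevmode
\begin{enumerate}
\item\label{thm1a} With probability one, the partial sums over $|n|\leq N$ of
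\begin{equation}\label{series}
G^*(t)=t+\sum_{n\neq-1,0}X_n\frac{e((n+1)t)-1}{2\pi i(n+1)}
\end{equation}
converge uniformly on $[0,1]$. Thus $G^*$ is a random element of $C^0([0,1],\C)$.
\item\label{thm1b} As $Q\to\infty$, we have $G_Q\to G^*$ in law in $C^0([0,1],\C)$.
\end{enumerate}
\end{thm}

\subsection{Convergence in probability and the atlas of shapes}
The second theorem of \cite{DM} describes the effect of prescribing $\chi_c$ at small primes. Let $Z\geq1$ and $\eZ=(\epsilon_p)_{p\leq Z}$, where $\epsilon_p\in\{-1,0,1\}$ and $\epsilon_2\neq0$ if $Z\geq2$. Let $G_{Q,\eZ}$ be $G_Q$ conditioned on $\chi_c(p)=\epsilon_p$ for all $p\leq Z$. Let $G^*_{\eZ}$ be the series \eqref{series} with $X_p$ replaced by $\epsilon_p$ for $p\leq Z$. Finally, set $\epsilon_p=0$ for $p>Z$, extend $\epsilon:n\mapsto\epsilon_n$ to an even completely multiplicative function, and let $G^\sharp_{\eZ}$ be the series \eqref{series} with coefficients $\epsilon_n$.

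We say that $G^\sharp_{\eZ}$ has a \emph{cusp} at $t_0$ if the real part of
\begin{equation}\label{quotient}
\frac{G^\sharp_{\eZ}(t_0+h)-G^\sharp_{\eZ}(t_0)}{e(t_0)h}
\end{equation}
tends to $+\infty$ as $h\to0$ from one side and to $-\infty$ from the other, while the imaginary part tends to $0$. We call a prime $q>\max(Z,3)$ \emph{adapted} if $q\equiv3\bmod4$ and $(p/q)=\epsilon_p$ whenever $\epsilon_p\neq0$.

\begin{thm}[{\cite[Theorem 1.2]{DM}}]\label{thm2}\leavevmode
\begin{enumerate}
\item\label{thm2a} The series $G^*_{\eZ}$ almost surely converges uniformly, and $G_{Q,\eZ}\to G^*_{\eZ}$ in law as $Q\to\infty$.
\item\label{thm2b} The series $G^\sharp_{\eZ}$ converges absolutely and uniformly. Let $q$ be an adapted prime, and suppose that either
\begin{enumerate}
\item[(a)] $\epsilon_p=-1$ for at least two primes; or
\item[(b)] $\epsilon_p=-1$ for exactly one prime, and the primes with $\epsilon_p=1$ generate the group of nonzero squares modulo $q$.
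\end{enumerate}
Then $G^\sharp_{\eZ}$ has a cusp at $a/q$ for every $1\leq a<q$. In case \textup{(a)}, these points, over all adapted $q$, are dense in $[0,1]$.
\item\label{thm2c} For every $\delta>0$, every $Z\geq Z_0(\delta)$ and every $\eZ$,
\[ \limsup_{Q\to\infty}\PP\big(\|G_{Q,\eZ}-G^\sharp_{\eZ}\|_\infty\geq\delta\big)\leq\PP\big(\|G^*_{\eZ}-G^\sharp_{\eZ}\|_\infty\geq\delta\big)\leq e^{-\sqrt Z}. \]
\end{enumerate}
\end{thm}

The points in item \eqref{thm2b} are those of \cite[Proposition 6.5]{DM}. Our condition $q>3$ removes one degenerate case, in which \eqref{quotient} is bounded; see Remark~\ref{degenerate}. In item \eqref{thm2c}, the rate obtained in \cite{DM} is $\OO(\exp(-\delta^2Z^{1/8}))$. We do not reprove the auxiliary results of that paper, such as its asymptotic formula for the joint moments.

\subsection{Acknowledgement of earlier work}
Both theorems are due to Dell and Mili\'cevi\'c. The study of maximal character sums through moments of P\'olya's expansion goes back to Montgomery and Vaughan~\cite{MV79}. It was developed by Bober, Goldmakher, Granville and Koukoulopoulos~\cite{BGGK}, whose separation of small and large primes we use in \S\ref{sec-class}, and for quadratic characters by Lamzouri~\cite{Lam}.

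The work closest to our \S\ref{sec-moments} is that of Lamzouri and Nath~\cite{LN} on cubic characters. They treat short blocks by approximate orthogonality and long blocks by the classical large sieve, and we divide the ranges in the same way. Raising a short sum to a power before averaging is a classical device, usually credited to Linnik. The papers \cite{Lam,LN} aim at large deviations, and need moments of growing order. For a limit law, two fixed moments suffice, and the trivial Lemma~\ref{gram} can replace the large sieve.

Moments are used to bound suprema of random multiplicative polynomials in \cite{BNR}, and a fourth moment gives the continuity of the limit in \cite{HL}. Proving convergence in law by uniform truncation is standard; see \cite{DFW} for a recent application to paths.

\subsection{Organization of the paper}
Section~\ref{sec-prelim} reduces the Gauss path to a sine series and compares $\chi_c$ with $X$. Section~\ref{sec-rv} proves Theorem~\ref{thm1}\eqref{thm1a}. Section~\ref{sec-moments} contains the block estimate, from which section~\ref{sec-law} deduces Theorem~\ref{thm1}\eqref{thm1b}. Sections~\ref{sec-atlas} and~\ref{sec-class} are needed only for Theorem~\ref{thm2}.

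\subsection{Notation}
From now on $\|\cdot\|$ is the supremum norm on $[0,1]$, and $\E_Q$ is the average over $c\in\cd_Q$. We write $d_k$ for the $k$-fold divisor function, and use the divisor bound $d_k(m)\ll_{k,\varepsilon}m^\varepsilon$. Unmarked implied constants are absolute, except in section~\ref{sec-atlas}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Probability in Banach spaces}
We need only the portmanteau theorem \cite[Theorems 11.1.1 and 11.3.3]{Dud}. Random elements $Y_Q$ of a separable Banach space converge in law to $Y$ if and only if $\E\Phi(Y_Q)\to\E\Phi(Y)$ for every bounded real Lipschitz function $\Phi$. In that case $\limsup\PP(Y_Q\in C)\leq\PP(Y\in C)$ for every closed set $C$.

\subsection{Reduction to a sine series}
For a real completely multiplicative function $f$, and for a bounded measurable function $U$ on $[0,1]$, put
\[ F_N(t;f)=\sum_{1\leq n\leq N}f(n)\frac{\sin2\pi nt}{\pi n},\qquad TU(t)=e(t)U(t)-2\pi i\int_0^te(s)U(s)\dd s. \]
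The operator $T$ is linear, and $\|TU\|\leq8\|U\|$. Integration by parts gives
\begin{equation}\label{TF}
TF_N(t;f)=\int_0^te(s)F_N'(s;f)\dd s=\sum_{0<|n|\leq N}f(|n|)\int_0^te((n+1)s)\dd s.
\end{equation}
Hence $TF_N(X)$ is the $N$th partial sum of \eqref{series}; the term $t$ comes from $n=-1$.

For $c\in\cd_Q$, the character $\chi_c$ is real, even and primitive modulo $c$, with Gauss sum $\sqrt c$. P\'olya's expansion \cite[(9.19)]{MV07}, which is the truncated Fourier series of a step function, therefore reads
\begin{equation}\label{polya}
U_c(t):=\frac1{\sqrt c}\sum_{1\leq m\leq ct}\chi_c(m)=F_H(t;\chi_c)+\OO\Big(\frac1{\sqrt c}+\frac{\sqrt c\log c}H\Big),
\end{equation}
uniformly for $t\in[0,1]$ and $H\geq1$.

\begin{lem}\label{reduction}
For $c\in\cd_Q$ and $H=Q^{2/3}$, we have $\|G(\cdot;c)-TF_H(\chi_c)\|\ll Q^{-1/6}\log Q$.
\end{lem}

\begin{proof}
Since $e(t)-2\pi i\int_{m/c}^te(s)\dd s=e(m/c)$, we have $TU_c(t)=g_{\lfloor ct\rfloor}$. Put $j=\lfloor(c-1)t\rfloor$. Then $\lfloor ct\rfloor\in\{j,j+1\}$, and $G(t;c)$ lies on the segment from $g_j$ to $g_{j+1}$. Thus $\|G(\cdot;c)-TU_c\|\leq c^{-1/2}$. Now apply $T$ to \eqref{polya}.
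\end{proof}

\subsection{Dyadic blocks}
Let $N\geq1$ be an integer. A \emph{block at scale $N$} is any set $A$ of integers in $(N,2N]$. Put
\[ P_A(t;f)=\sum_{n\in A}\frac{f(n)}ne(nt). \]
The terms $n\in A$ of the sine series add up to $\pi^{-1}\operatorname{Im}P_A$. For an integer $k\geq1$, the polynomial $P_A^k$ has at most $kN$ nonzero Fourier coefficients. Cauchy--Schwarz and Parseval, applied to these coefficients, give Nikolskii's inequality
\begin{equation}\label{nik}
\|P_A(f)\|^{2k}\leq kN\int_0^1|P_A(t;f)|^{2k}\dd t.
\end{equation}

\subsection{Quadratic characters at small primes}

\begin{lem}\label{equi}
We have $|\cd_Q|\asymp Q$. If $m\geq1$, and $\Psi(f)$ depends only on $(f(p))_{p\mid m}$ and satisfies $|\Psi|\leq1$, then
\[ \E_Q\Psi(\chi_c)=\E\Psi(X)+\OO(m^2Q^{-1/2}). \]
\end{lem}

\begin{proof}
Put $L=8m^2$. Call a class $a\bmod L$ admissible if $a\equiv1\bmod4$ and $p^2\nmid a$ for all $p\mid m$. Every $c\in\cd_Q$ lies in an admissible class. If $c$ is any integer in such a class and $d^2\mid c$, then $(d,L)=1$. So the identity $\mu^2(c)=\sum_{d^2\mid c}\mu(d)$ gives, for admissible $a$,
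\[ \#\{c\in\cd_Q:c\equiv a\bmod L\}=\frac QL\sum_{\substack{d\leq\sqrt{2Q}\\(d,L)=1}}\frac{\mu(d)}{d^2}+\OO(\sqrt Q). \]
The sum is at least $1-\sum_{d\geq3}d^{-2}>\frac12$, so the case $m=1$ shows that $|\cd_Q|\asymp Q$. The main term does not depend on $a$. Hence the law of $c\bmod L$ is within $\OO(LQ^{-1/2})$, in total variation, of the uniform law on admissible classes.

By quadratic reciprocity, $\chi_c(p)=(c/p)$ for odd $p$, while $\chi_c(2)$ is $1$ or $-1$ according as $c\equiv1$ or $5\bmod8$. Under the uniform law, the residues modulo $8$ and modulo $p^2$, for odd $p\mid m$, are independent by the Chinese remainder theorem. The first is uniform on $\{1,5\}$. Each of the others is uniform on the $p^2-1$ nonzero classes, of which $p-1$ have symbol $0$ and the rest split equally between $\pm1$. This is the law \eqref{model}.
\end{proof}

\section{The limiting random variable}\label{sec-rv}

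By \eqref{TF} and the boundedness of $T$, Theorem~\ref{thm1}\eqref{thm1a} follows from the next statement.

\begin{prop}\label{as}
Almost surely, $F_N(X)$ converges uniformly as $N\to\infty$.
\end{prop}

The following lemma applies both to $X$ and to $\chi_c$.

\begin{lem}\label{fourth}
Let $f$ be a random completely multiplicative function with values in $[-1,1]$. Suppose that $|\E f(m)|\leq\eta$ for all non-squares $1\leq m\leq16N^4$. Then every block $A$ at scale $N$ satisfies
\[ \E\|P_A(f)\|^4\ll N^{-1/2}+\eta. \]
\end{lem}

\begin{proof}
By \eqref{nik} with $k=2$,
\[ \E\|P_A(f)\|^4\leq\frac2{N^3}\sum_{\substack{n_1,\dots,n_4\in A\\n_1+n_2=n_3+n_4}}|\E f(n_1n_2n_3n_4)|. \]
There are at most $N^3$ terms, so those with non-square product contribute at most $2\eta$. The number of terms with square product is at most $\sum_{l\leq4N^2}d_4(l^2)\ll N^{5/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{as}]
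The $X_p$ are independent and symmetric, so $\E X_m=0$ for every non-square $m\geq1$. Lemma~\ref{fourth} and H\"older's inequality give $\E\|P_A(X)\|\ll N^{-1/8}$ for blocks at scale $N$. For large $j$, the integers in $(j^9,(j+1)^9]$ form a block at scale $j^9$. Therefore
\[ \E\sum_{j\geq1}\|F_{(j+1)^9}(X)-F_{j^9}(X)\|\ll\sum_{j\geq1}j^{-9/8}<\infty, \]
and $F_{j^9}(X)$ almost surely converges uniformly. For $j^9\leq N\leq(j+1)^9$, we have trivially
\[ \|F_N(X)-F_{j^9}(X)\|\leq\sum_{j^9<n\leq(j+1)^9}\frac1n\leq\frac9j, \]
so the whole sequence converges.
\end{proof}

\section{Estimating the moments}\label{sec-moments}

In this section we bound the blocks of the actual paths, up to the length required by Lemma~\ref{reduction}. Any negative power of $N$ would do.

\begin{prop}\label{block}
Every block $A$ at a scale $N\leq Q^{2/3}$ satisfies
\[ \E_Q\|P_A(\chi_c)\|\ll N^{-1/480}. \]
\end{prop}

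For long blocks we use the fact that distinct characters are nearly orthogonal on an interval much longer than their periods.

\begin{lem}\label{gram}
For all complex numbers $b_1,\dots,b_M$,
\[ \sum_{c\in\cd_Q}\Big|\sum_{m\leq M}b_m\chi_c(m)\Big|^2\leq(M+4Q^3)\sum_{m\leq M}|b_m|^2. \]
\end{lem}

\begin{proof}
Let $B$ be the matrix $(\chi_c(m))_{c\in\cd_Q,\,m\leq M}$. The $(c,c')$ entry of $BB^*$ is $\sum_{m\leq M}\big(\frac m{cc'}\big)$, which is at most $M$ on the diagonal. If $c\neq c'$, then $cc'$ is not a square, so the symbol sums to zero over a period and the entry has absolute value at most $cc'\leq4Q^2$. As $|\cd_Q|\leq Q$, every row of $BB^*$ has absolute sum at most $M+4Q^3$. This bounds the largest eigenvalue of $BB^*$, which is the square of the operator norm of $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{block}]
Suppose first that $N\leq Q^{1/20}$. For non-square $m\leq16N^4$, Lemma~\ref{equi} with $\Psi(f)=f(m)$ gives $\E_Q\chi_c(m)\ll N^8Q^{-1/2}\leq N^{-2}$. By Lemma~\ref{fourth},
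\[ \E_Q\|P_A(\chi_c)\|^4\ll N^{-1/2}. \]

Suppose next that $Q^{1/20}<N\leq Q^{2/3}$, and put $M=(2N)^{60}>Q^3$. By complete multiplicativity,
\[ P_A(t;\chi_c)^{60}=\sum_{m\leq M}b_m(t)\chi_c(m),\qquad|b_m(t)|\leq\frac{d_{60}(m)}{N^{60}}\ll\frac{N^{1/8}}M, \]
where $b_m(t)$ does not depend on $c$. For each $t$, Lemma~\ref{gram} gives
\[ \sum_{c\in\cd_Q}|P_A(t;\chi_c)|^{120}\leq5M\sum_{m\leq M}|b_m(t)|^2\ll N^{1/4}. \]
Integrate over $t$ and apply \eqref{nik} with $k=60$. Since $|\cd_Q|\gg Q\geq N^{3/2}$, we obtain
\[ \E_Q\|P_A(\chi_c)\|^{120}\ll N^{5/4}/Q\leq N^{-1/4}. \]
In both ranges the proposition follows by H\"older's inequality.
\end{proof}

\section{Convergence in law}\label{sec-law}

Theorem~\ref{thm1}\eqref{thm1b} is the case $I=1$ of the following statement. The factor $I$ will give the conditioned version.

\begin{prop}\label{law}
Let $I(f)\in\{0,1\}$ depend on finitely many of the values $f(p)$, and let $\Phi$ be a bounded Lipschitz function on $C^0([0,1],\C)$. Then
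\[ \E_Q\big[I(\chi_c)\Phi(G(\cdot;c))\big]\to\E\big[I(X)\Phi(G^*)\big]\qquad(Q\to\infty). \]
\end{prop}

\begin{proof}
Fix an integer $N\geq1$, and let $Q\geq N^{3/2}$. Split the integers in $(N,Q^{2/3}]$ into blocks at scales $2^jN\leq Q^{2/3}$. Lemma~\ref{reduction} and Proposition~\ref{block} give
\[ \E_Q\|G(\cdot;c)-TF_N(\chi_c)\|\ll Q^{-1/6}\log Q+\sum_{j\geq0}(2^jN)^{-1/480}\ll N^{-1/480}. \]
The bounded function $I(f)\Phi(TF_N(f))$ depends on finitely many $f(p)$. By Lemma~\ref{equi}, its average over $f=\chi_c$ tends to its expectation at $f=X$. Since $\Phi$ is Lipschitz, it follows that
\[ \limsup_{Q\to\infty}\Big|\E_Q\big[I(\chi_c)\Phi(G(\cdot;c))\big]-\E\big[I(X)\Phi(TF_N(X))\big]\Big|\ll_\Phi N^{-1/480}. \]
Now let $N\to\infty$. The second expectation tends to $\E[I(X)\Phi(G^*)]$ by Theorem~\ref{thm1}\eqref{thm1a} and bounded convergence.
\end{proof}

The proof of Theorem~\ref{thm1} is complete.

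\section{The atlas of shapes}\label{sec-atlas}

In this section $\eZ$ is fixed, and implied constants may depend on all fixed data. Let $p_1,\dots,p_r$ be the primes with $\epsilon_p\neq0$, and let $\cn=\{p_1^{m_1}\cdots p_r^{m_r}:m_i\geq0\}$. Since $\sum_{n\in\cn}1/n<\infty$, both $G^\sharp_{\eZ}$ and
\[ F^\sharp(t)=\sum_{n\in\cn}\epsilon_n\frac{\sin2\pi nt}{\pi n} \]
converge absolutely and uniformly. By \eqref{TF}, $G^\sharp_{\eZ}=TF^\sharp$. We prove the following local expansion. Note that $r\geq2$ in both cases of Theorem~\ref{thm2}\eqref{thm2b}; in case (b) this is because $q>3$, so the group of squares is nontrivial.

\begin{prop}\label{cusp}
Let $t_0=a/q$ be as in Theorem~\ref{thm2}\eqref{thm2b}. There are real numbers $\alpha,\beta$ with $|\alpha|<|\beta|$ such that
\[ \frac{F^\sharp(t_0+h)-F^\sharp(t_0)}h=(\alpha\mp\beta+o(1))\Big(\log\frac1{|h|}\Big)^{r-1}\qquad(h\to0\pm). \]
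\end{prop}

\subsection{Sums over smooth numbers}
We say that $w:\cn\to\mathbb R$ has \emph{period $D$} if it depends only on the exponents $m_i$ modulo $D$. We then write $\langle w\rangle$ for its mean over the $D^r$ classes of exponents. Put $\kappa^{-1}=(r-1)!\prod_i\log p_i$.

\begin{lem}\label{weyl}
Let $r\geq2$, let $w$ have period $D$, and let $\theta$ be continuous on $(0,\infty)$ with $\theta(x)\ll\min(x,1/x)$. Put $J=\int_0^\infty\theta(x)\dd x/x$. Then
\[ \sum_{n\in\cn}w(n)\theta(nh)=\big(\kappa\langle w\rangle J+o(1)\big)\Big(\log\frac1h\Big)^{r-1}\qquad(h\to0+). \]
\end{lem}

\begin{proof}
Put $\lambda_i=D\log p_i$ and $g(y)=\theta(e^y)\ll e^{-|y|}$, and define the continuous functions
\[ S_j(y)=\sum_{m_1,\dots,m_j\geq0}g(m_1\lambda_1+\dots+m_j\lambda_j-y). \]
The class of exponents whose least member is $n_0\in\cn$ contributes $w(n_0)S_r(-\log(n_0h))$ to our sum. So it suffices to show that, for $2\leq j\leq r$,
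\begin{equation}\label{Sj}
S_j(y)=\Big(\frac J{(j-1)!\,\lambda_1\cdots\lambda_j}+o(1)\Big)y^{j-1}\qquad(y\to\infty).
\end{equation}
For $y\leq0$ we have $S_j(y)\ll e^y$. Hence, for $y\geq0$ and $j\geq2$,
\begin{equation}\label{recursion}
S_j(y)=\sum_{0\leq m\leq y/\lambda_j}S_{j-1}(y-m\lambda_j)+\OO(1).
\end{equation}

The function $W(y)=\sum_{m\in\mathbb Z}g(m\lambda_1-y)$ is continuous, with period $\lambda_1$ and mean $J/\lambda_1$. For $y\geq0$ we have $S_1(y)=W(y)+\OO(e^{-y})$. As $\lambda_2/\lambda_1$ is irrational, Weyl's theorem gives
\[ \frac1M\sum_{0\leq m<M}W(y-m\lambda_2)\to\frac J{\lambda_1}\qquad(M\to\infty), \]
uniformly in $y$. (Approximate $W$ uniformly by trigonometric polynomials and sum the geometric series.) With \eqref{recursion}, this proves \eqref{Sj} for $j=2$. Larger $j$ follow by induction from \eqref{recursion}, since
\[ \sum_{0\leq m\leq y/\lambda_j}(y-m\lambda_j)^{j-2}\sim\frac{y^{j-1}}{(j-1)\lambda_j}.\qedhere \]
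\end{proof}

\subsection{Locating the cusps}

\begin{proof}[Proof of Proposition~\ref{cusp}]
Since $q$ is adapted, $\epsilon_n=(n/q)$ on $\cn$. Put
\begin{gather*}
v(n)=\Big(\frac nq\Big)\cos\frac{2\pi an}q,\qquad w(n)=\Big(\frac nq\Big)\sin\frac{2\pi an}q,\\
\phi(x)=\frac{\sin2\pi x}{\pi x},\qquad\psi(x)=\frac{1-\cos2\pi x}{\pi x}.
\end{gather*}
For $\pm h>0$, the addition formula for the sine gives
\begin{equation}\label{split}
\frac{F^\sharp(t_0+h)-F^\sharp(t_0)}h=\sum_{n\in\cn}v(n)\phi(n|h|)\mp\sum_{n\in\cn}w(n)\psi(n|h|).
\end{equation}

As $\phi(0+)=2$, Lemma~\ref{weyl} does not yet apply to the first sum, so we pair its terms. Number the primes so that $\epsilon_{p_1}=-1$, and put $u=p_1^{(q-1)/2}$. Then $u\equiv-1\bmod q$ by Euler's criterion. Since $(-1/q)=-1$, we get $v(un)=-v(n)$. Let $\cn_0$ consist of the $n\in\cn$ whose exponent $m_1$, reduced modulo $q-1$, lies in $[0,(q-1)/2)$. Then $\cn$ is the disjoint union of $\cn_0$ and $u\cn_0$. With $v_0=v\mathbf 1_{\cn_0}$, this gives
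\begin{equation}\label{pair}
\sum_{n\in\cn}v(n)\phi(n|h|)=\sum_{n\in\cn}v_0(n)\big(\phi(n|h|)-\phi(un|h|)\big).
\end{equation}

The weights $v_0$ and $w$ have period $q-1$. Both $\phi(x)-\phi(ux)$ and $\psi(x)$ are $\OO(\min(x,1/x))$, and
\[ \int_0^\infty\big(\phi(x)-\phi(ux)\big)\frac{\mathrm dx}x=2\log u,\qquad\int_0^\infty\psi(x)\frac{\mathrm dx}x=\pi, \]
the first by Frullani's formula. Lemma~\ref{weyl} now gives the stated expansion, with
\[ \alpha=\kappa\langle v_0\rangle(q-1)\log p_1,\qquad\beta=\kappa\pi\langle w\rangle. \]

It remains to compare these constants. Let $K$ be the subgroup of $(\mathbb Z/q\mathbb Z)^\times$ generated by $p_1,\dots,p_r$. When the exponents are uniform modulo $q-1$, the residue of $n$ is uniform on $K$. Since $-1\in K$, the mean of $v$ vanishes, and so
\begin{equation}\label{wmean}
i\langle w\rangle=\frac1{|K|}\sum_{x\in K}\Big(\frac xq\Big)e\Big(\frac{ax}q\Big).
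\end{equation}
The primitive $q$th roots of unity are linearly independent over $\mathbb Q$. Hence $\beta\neq0$.

In case (a), we may assume that $\epsilon_{p_2}=-1$. Adding $(q-1)/2$ to $m_2$ changes the sign of $v_0$. So $\langle v_0\rangle=0$ and $\alpha=0$.

In case (b), $K$ is the whole group, so \eqref{wmean} is a Gauss sum and $|\beta|=\kappa\pi\sqrt q/(q-1)$. Fix $m_1$. The residue $x$ of $p_2^{m_2}\cdots p_r^{m_r}$ is then uniform on the nonzero squares. The residues $\pm x$ cover each nonzero class once, so the mean of $\cos(2\pi ap_1^{m_1}x/q)$ is $-1/(q-1)$. As $(q-1)/2$ is odd,
\[ \langle v_0\rangle=-\frac1{(q-1)^2}\sum_{0\leq m_1<(q-1)/2}(-1)^{m_1}=-\frac1{(q-1)^2}. \]
Therefore $|\alpha/\beta|=(\log p_1)/(\pi\sqrt q)$, which is less than $1$ because $p_1<q$.
\end{proof}

\begin{remark}\label{degenerate}
Allowing every $q>Z$ in Theorem~\ref{thm2}\eqref{thm2b} would add only the case $2\leq Z<3$, $\epsilon_2=-1$, $q=3$. Here $r=1$. The identities \eqref{split} and \eqref{pair} still hold, and their sums are bounded because $S_1$ is bounded. By \eqref{transfer} below, the quotient \eqref{quotient} is then bounded as well, so this case has to be left out.
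\end{remark}

\section{Classifying quadratic Gauss paths}\label{sec-class}

\begin{proof}[Proof of Theorem~\ref{thm2}\eqref{thm2a}]
Let $I(f)$ be the indicator of the condition that $f(p)=\epsilon_p$ for all $p\leq Z$. Then $\E I(X)>0$. By independence, the coefficients of $G^*_{\eZ}$ have the law of $X$ conditioned on $I(X)=1$, so almost sure uniform convergence follows from Theorem~\ref{thm1}\eqref{thm1a}. For convergence in law, divide the conclusion of Proposition~\ref{law} by its case $\Phi=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}\eqref{thm2b}]
Convergence was noted at the start of section~\ref{sec-atlas}. Put $\Delta(h)=F^\sharp(t_0+h)-F^\sharp(t_0)$, which is real and tends to $0$ with $h$. Since $G^\sharp_{\eZ}=TF^\sharp$, the quotient \eqref{quotient} equals
\begin{equation}\label{transfer}
e(h)\frac{\Delta(h)}h-\frac{2\pi i}h\int_0^he(s)\Delta(s)\dd s=\frac{\Delta(h)}h+o(1).
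\end{equation}
Proposition~\ref{cusp} gives a cusp, because $r\geq2$ and $\alpha-\beta$, $\alpha+\beta$ have opposite signs.

By quadratic reciprocity and the Chinese remainder theorem, all large primes in some reduced class modulo $8p_1\cdots p_r$ are adapted. Dirichlet's theorem supplies infinitely many such primes, which gives density in case (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}\eqref{thm2c}]
The first inequality follows from item \eqref{thm2a} and the portmanteau theorem for closed sets.

For the second, let $Z\geq64$ and $k=\lfloor\sqrt Z\rfloor$. For a random function $Y$, write $[Y]=(\E\|Y\|^{2k})^{1/(2k)}$. Let $\mathcal R$ be the set of integers $n>1$ whose prime factors all exceed $Z$, and let $A\subset\mathcal R$ be a block at scale $N$. In the expansion of $\E|P_A(t;X)|^{2k}$, only terms with $n_1\cdots n_{2k}=l^2$ survive, and then $l\in\mathcal R$ and $l>N^k$. Using $d_{2k}(p^{2j})\leq(2k)^{2j}$, we find that
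\[ \E|P_A(t;X)|^{2k}\leq N^{-k/2}\sum_{l\in\mathcal R}\frac{d_{2k}(l^2)}{l^{3/2}}\leq N^{-k/2}\prod_{p>Z}\Big(1-\frac{4k^2}{p^{3/2}}\Big)^{-1}\leq N^{-k/2}e^{\OO(k)}. \]
Here we used $4k^2p^{-3/2}\leq\frac12$ and $\sum_{p>Z}p^{-3/2}\ll Z^{-1/2}$. By \eqref{nik},
\[ [P_A(X)]\ll N^{1/(2k)-1/4}\leq N^{-1/8}, \]
with an absolute constant. Summing over blocks at scales $2^j\lfloor Z\rfloor$ shows that
\[ R_x(t)=\sum_{\substack{n\in\mathcal R\\n\leq x}}X_n\frac{\sin2\pi nt}{\pi n} \]
satisfies $[R_x]\ll Z^{-1/8}$, uniformly in $x$.

Let $X'$ be the coefficient sequence of $G^*_{\eZ}$. Separating in each $n$ the primes up to $Z$ from the others gives the finite identity
\[ F_N(t;X')-F_N(t;\epsilon)=\sum_{\substack{s\in\cn\\s\leq N}}\frac{\epsilon_s}sR_{N/s}(st). \]
Each $R_x$ has period $1$, and $\sum_{s\in\cn}1/s\leq\prod_{p\leq Z}(1-1/p)^{-1}\ll\log Z$ by Mertens' theorem. Hence $[F_N(X')-F_N(\epsilon)]\ll Z^{-1/8}\log Z$. Apply $T$ and let $N\to\infty$. By Fatou's lemma,
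\[ [G^*_{\eZ}-G^\sharp_{\eZ}]\ll Z^{-1/8}\log Z. \]
For $Z\geq Z_0(\delta)$ the left side is at most $\delta/e$. Markov's inequality then bounds the required probability by $e^{-2k}\leq e^{-\sqrt Z}$.
\end{proof}

\end{document}
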